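\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\lap}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Optimal growth in the $p$-parabolic obstacle problem]{Optimal growth in the obstacle problem for the evolutionary $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the obstacle problem for $\lap_pu-u_t$, $1<p<\infty$, with a bounded inhomogeneity and an obstacle that is $C^{1,\beta}$ in space and Lipschitz in time. We show that every bounded solution is uniformly $C^{1,\alpha}$ in space at free boundary points, with the optimal exponent $\alpha=\min(\beta,\frac1{p-1})$. Andersson, Lindgren and Shahgholian obtained this exponent for stationary solutions and for solutions assumed to be Lipschitz in time, and conjectured that no such assumption is needed. The key fact is that a non-negative solution of $h_t=\lap_ph$ vanishes at its zeros to an order strictly greater than $\frac p{p-1}$. This also proves a Liouville theorem conjectured by the same authors.
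\end{abstract}
\maketitle

\section{Introduction}
\subsection{Problem formulation}
Let $n\ge2$, $1<p<\infty$ and
$$
q=\frac p{p-1},\qquad Q_r=B_r\times(-r^q,0]\subset\R^n\times\R .
$$
Given a continuous obstacle $\phi$ and a bounded measurable function $f$ in a cylinder, we call $u$ a \emph{solution of the $p$-parabolic obstacle problem} if $u$ is continuous, $\nabla u\in L^p_{\rm loc}$, and, in the weak sense,
$$
u\ge\phi,\qquad \lap_pu-u_t\le f,\qquad \lap_pu-u_t=f\ \text{ in }\{u>\phi\}.
$$
Here $\lap_pu=\div(|\nabla u|^{p-2}\nabla u)$. Time-independent solutions are the solutions of the elliptic $p$-obstacle problem. A continuous weak solution of $h_t=\lap_ph$ is called \emph{$p$-caloric}.

We ask how fast $u$ can leave $\phi$ at a contact point, that is, a point where $u=\phi$. This includes all points of the free boundary $\Gamma=\partial\{u>\phi\}$. Our main result, Theorem \ref{thm:main}, says that if $\phi$ is $C^{1,\beta}$ in space and Lipschitz in time, then the spatial growth is of order $r^{1+\alpha}$, where
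\begin{equation}\label{alpha}
\alpha=\min\Big(\beta,\frac1{p-1}\Big).
\end{equation}
This holds for all $p\in(1,\infty)$ and all bounded $f$, with no assumption on $u_t$. The estimate is valid both before and after the contact time, and it has the sharp dependence on the slope of the obstacle.

In the second part of the paper we take $f\equiv0$. For $p>2$ and time-independent obstacles, we show that the threshold $1/(p-1)$ in \eqref{alpha} is replaced by a strictly larger one, which we characterize. For $p\ge2$ and obstacles that are $C^{1,1}$ in space, we show that $u_t$ is locally bounded. We end with the porosity of $\Gamma$ for the zero obstacle.

\subsection{Known results}
In the elliptic problem with zero obstacle, the growth of order $q$ was proved in \cite{KKPS}. For general $C^{1,\beta}$ obstacles, the exponent \eqref{alpha} is the main result of Andersson, Lindgren and Shahgholian \cite[Theorem 1]{ALS}, who also obtain $\alpha=\beta$ when $f\equiv0$. See \cite{dSV} for operators in non-divergence form and \cite{FKR} for the free boundary. Away from the contact set, the exponent $1/(p-1)$ for $p>2$ is the subject of the $C^{p'}$-conjecture. It is known in the plane \cite{ATU} and, according to recent preprints, for $p$ close to $2$ \cite{LL} and for large $p$ \cite{MWZ}.

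For the parabolic problem, H\"older continuity of the gradient goes back to \cite{Choe}, and integrability of $u_t$ is studied in \cite{Lin}. Kuusi, Mingione and Nystr\"om \cite{KMN} transfer regularity from the obstacle to the solution by a blow-up analysis at contact points in intrinsic cylinders, and our cylinders are of a similar kind. In \cite[Theorem 5]{ALS} the elliptic estimate is applied to time slices, under the hypothesis $u_t\in L^\infty$. For the zero obstacle and $p\ge2$, growth of order $q$ is stated in \cite{Sha} for solutions with $u_t\ge0$; see also \cite{dSOS} on problems with absorption. In \cite[Remark 8]{ALS} the authors report that they could not verify a step in \cite{Sha}. They conjecture the Liouville theorem that this step would need, and also that the optimal growth holds without any hypothesis on $u_t$. We prove both statements, and we use nothing from \cite{Sha,dSOS}.

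More recently, Lee, Lian, Yun and Zhang \cite{LLYZ} proved that $p$-caloric functions are locally Lipschitz in time when $p>2$. We use their method. Their conclusion fails in general when there is a bounded right-hand side \cite{LZ}, so our main result cannot be reduced to the elliptic one by slicing.

\subsection{Main idea}
At each scale, $u$ is close to a $p$-caloric function that lies above a plane and almost touches it. If the plane is steep at that scale, the strong minimum principle applies. If it is nearly horizontal, we need to know that a non-negative $p$-caloric function $h$ is $o(r^q)$ at a zero. The order $q$ is critical, since the scaling $r^{-q}h(rx,r^qt)$ leaves $h_t$ unchanged. We therefore consider the extreme value of $h_t$ for a blow-up limit. A Bernstein argument shows that this value is approached at points where $\nabla h$ stays away from zero. At such points the strong maximum principle forces $h$ to be linear in $t$, and this turns out to be incompatible with $h\ge0$.

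\section{Growth at contact points}

The following is our main result.

\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$, $\beta\in(0,1]$, and let $u$ solve the $p$-parabolic obstacle problem in $Q_1$, with
$$
\sup_t\|\phi(\cdot,t)\|_{C^{1,\beta}(B_1)}\le N,\qquad|\phi_t|\le N,\qquad|f|\le L,\qquad|u|\le K .
$$
Let $(y,s)\in Q_{1/2}$ be a contact point, $a=\nabla\phi(y,s)$ and $\ell(x)=\phi(y,s)+a\cdot(x-y)$. Then for all $(x,t)\in Q_1$
\begin{equation}\label{main}
|u(x,t)-\ell(x)|\le C\Big(|x-y|^{1+\beta}+|x-y|^2\big(|a|^{p-1}+|x-y|\big)^{q-2}+|t-s|^\nu\Big),
\end{equation}
where $C=C(n,p,\beta,N,L,K)$ and $\nu=\frac{1+\beta}{2+\beta(2-p)_+}$. In particular $\nabla u(y,s)=a$ and, with $\alpha$ as in \eqref{alpha},
$$
|u(x,t)-\ell(x)|+|u(x,t)-\phi(x,t)|\le C\big(|x-y|^{1+\alpha}+|t-s|^\nu\big).
$$
\end{thm}

\begin{rem}
(i) Both spatial terms in \eqref{main} are sharp. For the first, take $f=0$, $\phi=-|x_1|^{1+\beta}$ and $u=-(x_1)_-^{1+\beta}$. For the second, take $f=1$, $\phi=ax_1$ with $a\ge0$, and
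$$
u=ax_1\ \text{ for }x_1\le0,\qquad u=\tfrac1q\big((a^{p-1}+x_1)^q-a^p\big)\ \text{ for }x_1\ge0 .
$$
Adding $t$ to both $u$ and $\phi$ turns this into an example with $f=0$.

(ii) For $\beta=1$ we get $|u-\ell|\le Cr^{\min(q,2)}$ in $(y,s)+Q_r$, since $q\nu\ge\min(q,2)$. For $p\ge2$ this is the estimate of \cite[Theorem 5]{ALS} without its hypothesis on $u_t$. For $p<2$ the first example shows that the order $2$ cannot be raised to $q$, unless the obstacle is flatter (see Corollary \ref{cor:zero}).

(iii) For stationary solutions, the weak Harnack argument of \cite{ALS} bounds $u-u(y)$ near $y$ in terms of $N$ and $L$. Hence \eqref{main} contains the inhomogeneous estimate of \cite[Theorem 1]{ALS}, and sharpens it where $a\ne0$.
\end{rem}

We deduce Theorem \ref{thm:main} from a scale-invariant estimate which asks for no smoothness of the obstacle. For a fixed slope $a\in\R^n$ and $M>0$, put
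$$
\theta_M(r)=r^2\big(|a|^{p-1}+Mr\big)^{q-2}.
$$
For all $\lambda>0$,
\begin{equation}\label{theta}
\begin{aligned}
&\theta_M(\lambda r)/\theta_M(r)&&\text{lies between $\lambda^2$ and $\lambda^q$},\\
&\lambda\,\theta_{\lambda M}(r)/\theta_M(r)&&\text{lies between $\lambda$ and $\lambda^{q-1}$}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:inv}
Let $p\in(1,\infty)$, $M>0$, $\omega\ge0$, and let $\ell(x)$ be affine with gradient $a$. Let $u$ solve the $p$-parabolic obstacle problem in $B_R\times(-S,T]$, where $S>0$ and $T\ge0$, and be continuous up to the boundary. Suppose that $u(0,0)\le\ell(0)+\omega$ and that, in this cylinder,
$$
|f|\le M,\quad|\phi-\ell|\le\omega+M\big(\theta_M(|x|)+|t|\big),\quad u-\ell\le M\min\big(\theta_M(R),S\big).
$$
Then, in the same cylinder,
$$
|u-\ell|\le C(n,p)\Big(\omega+M\big(\theta_M(|x|)+|t|\big)\Big).
$$
\end{thm}

The proof rests on the next result, which is proved in Section \ref{sec:cal}.

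\begin{thm}\label{thm:van}
Let $p\in(1,\infty)$. There is $\sigma=\sigma(n,p)>0$ such that, if $h$ is $p$-caloric in $Q_1$, $0\le h\le K$ and $h(0,0)=0$, then
$$
\sup_{Q_r}h\le C(n,p,K)\,r^{q+\sigma},\qquad0<r\le1 .
$$
\end{thm}

We first pass from one scale to the next.

\begin{lem}\label{lem:step}
There are $\rho,\delta\in(0,1)$, depending only on $n$ and $p$, with the following property. Let $M>0$ and $|a|^{p-1}+M=1$, and let $u\in C(\overline{Q_1})$ be a solution in $Q_1$ with
$$
|f|\le\delta M,\qquad|\phi-a\cdot x|\le\delta M,\qquad u-a\cdot x\le M,\qquad u(0,0)\le\delta M .
$$
Then $u-a\cdot x\le M\theta_M(\rho)$ in $B_\rho\times(-\theta_M(\rho),0]$.
\end{lem}

\begin{proof}
Let $h$ be $p$-caloric in $Q_1$ and equal to $u$ on the parabolic boundary. Then $-\delta M\le h-a\cdot x\le M$. Since $h+2\delta M\ge\phi$, Proposition \ref{prop:comp} gives
$$
h-\delta M(t+1)\le u\le h+\delta M(t+3).
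$$
Therefore $w=(h-a\cdot x)/M+\delta$ satisfies
\begin{equation}\label{w}
0\le w\le2,\qquad w(0,0)\le3\delta,\qquad u-a\cdot x\le M(w+2\delta),
\end{equation}
and $a\cdot x+Mw$ is $p$-caloric.

Here $\theta_M(1)=1$, so $\theta_M(\rho)$ lies between $\rho^2$ and $\rho^q$. Fix $\rho\le1/4$ so small that $\max(\rho^2,\rho^q)\le4^{-q}$ and $C(2\rho)^{q+\sigma}\le\rho^q/2$, where $C$ and $\sigma$ come from Theorem \ref{thm:van} with $K=2$.

Suppose that the lemma fails for a sequence $\delta_k\to0$, with corresponding $a_k$, $M_k$, $w_k$ and $\theta_k$. We may assume $a_k\to a$ and $M_k\to M\in[0,1]$. By \eqref{w},
\begin{equation}\label{fail}
\sup_{B_\rho\times(-\theta_k(\rho),0]}w_k\ge\theta_k(\rho)-2\delta_k .
\end{equation}
If $M>0$, Proposition \ref{prop:reg} shows that a subsequence of $w_k$ converges locally uniformly to some $w$ with $0\le w\le2$ and $w(0,0)=0$, and that $a\cdot x+Mw$ is $p$-caloric.

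\medskip\noindent{\bf Case 1: $a=0$.} Then $M=1$ and $\theta_k(\rho)\to\rho^q$. So \eqref{fail} gives $\sup_{Q_{2\rho}}w\ge\rho^q$, contrary to the choice of $\rho$.

\medskip\noindent{\bf Case 2: $a\ne0$ and $M>0$.} At a zero of $w$, the gradient of $a\cdot x+Mw$ equals $a$. Near that point $w$ is thus a smooth solution of a uniformly parabolic linear equation, and by the strong minimum principle it vanishes in a backward neighbourhood of the point. Hence $w$ vanishes on every time slice on which it has a zero. The set of such times is closed, contains $0$, and contains a left neighbourhood of each of its points. So $w\equiv0$, which contradicts \eqref{fail}.

\medskip\noindent{\bf Case 3: $M=0$.} Then $|a|=1$. By Proposition \ref{prop:reg}(c), a subsequence of $w_k$ converges uniformly in $Q_{1/2}$ to a non-negative solution of a parabolic equation with constant coefficients. The limit vanishes at $(0,0)$, hence identically. This again contradicts \eqref{fail}.
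\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Since $u\ge\phi$, only the upper bound needs a proof. We may assume $\ell(0)=0$. By \eqref{theta}, after multiplying $M$ by a constant depending on $n$ and $p$, we may also assume
$$
|f|\le\delta M,\qquad|\phi-\ell|\le\omega+\tfrac\delta4M\big(\theta(|x|)+|t|\big),
$$
where $\theta=\theta_M$. Finally, decrease $R$ if necessary so that $\theta(R)$ equals the former value of $\min(\theta(R),S)$. Then $u-\ell\le M\theta(R)$ everywhere, and the estimate is trivial where $|x|\ge R$ or $t\le-\theta(R)$.

\medskip\noindent{\bf Negative times.} Let $P_r=B_r\times(-\theta(r),0]$. For $r\le R$ define $\mu$ by $\mu^{p-1}=|a|^{p-1}+Mr$, so that $\theta(r)=r^2\mu^{2-p}$. The function
\begin{equation}\label{scale}
\tilde u(x,t)=\frac{u(rx,\theta(r)t)}{r\mu}
\end{equation}
solves an obstacle problem in $Q_1$, with $f$ multiplied by $r\mu^{1-p}$. Put $\tilde a=a/\mu$ and $\tilde M=Mr\mu^{1-p}$. Then
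$$
|\tilde a|^{p-1}+\tilde M=1,\qquad\frac{\tilde u-\tilde a\cdot x}{\tilde M}=\frac{u-\ell}{M\theta(r)},\qquad\tilde\theta(\rho)=\frac{\theta(\rho r)}{\theta(r)},
$$
where $\tilde\theta$ is formed with $\tilde a$ and $\tilde M$. So, as long as $\omega\le\frac\delta2M\theta(r)$, Lemma \ref{lem:step} gives
$$
u-\ell\le M\theta(r)\ \text{ in }P_r\quad\Longrightarrow\quad u-\ell\le M\theta(\rho r)\ \text{ in }P_{\rho r}.
$$
Let $r_k=\rho^kR$, and let $k_0\le\infty$ be the first index with $\omega>\frac\delta2M\theta(r_{k_0})$. By induction, $u-\ell\le M\theta(r_k)$ in $P_{r_k}$ for all $k\le k_0$. If $k_0$ is finite, then $u-\ell\le2\omega/\delta$ in $P_{r_{k_0}}$. In $P_{r_k}\setminus P_{r_{k+1}}$ we have $\theta(|x|)+|t|\ge\theta(r_{k+1})\ge c\,\theta(r_k)$. Hence, for some $C_1=C_1(n,p)\ge1$,
$$
u-\ell\le C_1\big(\omega+M\theta(|x|)+M|t|\big)\qquad\text{for }t\le0 .
$$

\noindent{\bf Positive times.} For $M'>0$ let $b=|a|^{p-2}a$ and
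$$
\psi(x)=\frac{|b+M'x|^q-|b|^q}{qM'} .
$$
Then $|\nabla\psi|^{p-2}\nabla\psi=b+M'x$, so $\lap_p\psi=nM'$ and $\nabla\psi(0)=a$. By Taylor's formula, $|b+z|^q-|b|^q-q|b|^{q-2}b\cdot z$ is comparable to $(|b|+|z|)^{q-2}|z|^2$, with constants depending only on $q$. Thus $\psi-\ell$ is comparable to $M'\theta_{M'}(|x|)$. By \eqref{theta} we can choose $M'=C(n,p)M$ so that
$$
C_1M\theta(|x|)\le\psi-\ell\le CM\theta(|x|).
$$
The function $\Psi=\psi+C_1\omega+(nM'+M)t$ satisfies $\lap_p\Psi-\Psi_t=-M\le f$ and $\Psi\ge\phi$ in $B_R\times(0,T]$. It dominates $u$ on the parabolic boundary of this cylinder. By Proposition \ref{prop:comp}, $u\le\Psi$ there, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Translate $(y,s)$ to the origin. Then
$$
|\phi-\ell|\le N(|x|^{1+\beta}+|t|),\qquad|u-\ell|\le K+3N .
$$
Fix $(x,t)\ne(0,0)$ and set $r=|x|+|t|^{\nu/(1+\beta)}$. We may assume $r<1/4$, since otherwise \eqref{main} is trivial. Let
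$$
M_1=r^{\beta-1}(|a|+r^\beta)^{p-2},\qquad M=\Lambda\max(1,M_1).
$$
Since $|a|^{p-1}+M_1r$ is comparable to $(|a|+r^\beta)^{p-1}$, the number $M_1\theta_{M_1}(r)$ is comparable to $r^{1+\beta}$. By \eqref{theta}, we can therefore choose $\Lambda$, depending only on the data, so that
$$
M\ge L+N,\quad M\min\big(\theta_M(\tfrac14),\tfrac14\big)\ge K+3N,\quad M\theta_M(r)\ge Nr^{1+\beta}.
$$
The function $\log\big(\theta_M(\varrho)/\varrho^{1+\beta}\big)$ is concave in $\log\varrho$ if $p\ge2$, and non-decreasing if $p\le2$. So the inequality $M\theta_M(\varrho)\ge N\varrho^{1+\beta}$, which holds for $\varrho=r$ and $\varrho=1/4$, holds on all of $[r,1/4]$. Theorem \ref{thm:inv} now applies with $R=S=1/4$ and $\omega=Nr^{1+\beta}$, and gives
$$
|u(x,t)-\ell(x)|\le C\big(r^{1+\beta}+M\theta_M(|x|)+M|t|\big).
$$
By \eqref{theta},
$$
M\theta_M(|x|)\le C\big(\theta_1(|x|)+M_1\theta_{M_1}(r)\big)\le C\big(\theta_1(|x|)+r^{1+\beta}\big).
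$$
Moreover $M\le Cr^{\beta-1-\beta(2-p)_+}$ and $|t|\le r^{2+\beta(2-p)_+}$, so $M|t|\le Cr^{1+\beta}$. This proves \eqref{main}. The last assertion follows because $\theta_1(|x|)\le C|x|^{\min(q,2)}$.
\end{proof}

\section{Non-negative $p$-caloric functions}\label{sec:cal}

In this section we prove Theorem \ref{thm:van}. For $p=2$ the strong minimum principle gives $h\equiv0$, so we assume $p\ne2$. Put
$$
D_R=B_R\times(-R,0]\ \text{ if }p>2,\qquad D_R=\R^n\times(-R,0]\ \text{ if }p<2 .
$$
For $p>2$, part (a) of the next lemma is due to \cite{LLYZ}, and so is the idea of adding a power of the gradient to $h_t$. In part (b) it is essential that $c_0$ does not depend on $\kappa$.

\begin{lem}\label{lem:bern}
Let $h$ be $p$-caloric in $D_4$ with $|h|\le K$.

{\rm(a)} $|h_t|\le C(n,p,K)$ in $D_2$.

{\rm(b)} For each $M>0$ there is $c_0=c_0(n,p,K,M)>0$ with the following property. If $0<\kappa<c_0$, $h_t\le M$ a.e.\ in $D_2$ and $\esssup_{D_1}h_t>M-\kappa$, then at some point of $D_2$
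$$
|\nabla h|\ge c_0\qquad\text{and}\qquad h_t\ge M-\kappa/c_0 .
$$
\end{lem}

\begin{proof}
Let $h^\e$ be the smooth solutions of the regularized equation \eqref{reg} in $D_3$ given by Proposition \ref{prop:dir} if $p>2$, and by Proposition \ref{prop:cauchy} if $p<2$. They converge uniformly to $h$. By Proposition \ref{prop:reg} and interpolation, $\nabla h^\e$ is uniformly bounded and converges uniformly to $\nabla h$ in $D_{5/2}$. In the same way, for each $c>0$,
\begin{equation}\label{conv}
h^\e_t\to h_t\quad\text{uniformly on }D_2\cap\{|\nabla h|\ge c\}.
\end{equation}
We work in $D_{5/2}$ and write
\begin{gather*}
w=h^\e_t,\qquad V=(\e^2+|\nabla h^\e|^2)^{1/2}\le C,\qquad E=V^{p-2}|D^2h^\e|,\\
A=DF_\e(\nabla h^\e),\qquad\LL=\partial_t-\div(A\nabla\,\cdot\,).
\end{gather*}
The eigenvalues of the symmetric matrix $A$ are comparable to $V^{p-2}$, and $|\nabla A|\le CE/V$. In particular $|w|\le CE$. Differentiating the equation gives $\LL w=0$ and $\LL h^\e_{x_k}=0$.

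Let
$$
(m,d)=\big(\tfrac p2,\tfrac{p-2}2\big)\ \text{ if }p>2,\qquad(m,d)=\big(\tfrac{p+1}2,\tfrac{p-1}2\big)\ \text{ if }p<2 .
$$
Then $1<m<p$ and $0<d\le p-m$. Since $m>1$, the Hessian of $\xi\mapsto(\e^2+|\xi|^2)^{m/2}$ at $\nabla h^\e$ is at least $cV^{m-2}I$. Hence
\begin{equation}\label{good}
\LL V^m\le-cV^{m+p-4}|D^2h^\e|^2=-cV^{m-p}E^2 .
\end{equation}
When $p<2$, all cut-off functions below are taken to depend on $t$ only. With this convention a smooth function $\chi$ satisfies
\begin{equation}\label{bad}
|\LL\chi|\le C[\chi]\,V^{m-p+d}(1+E),\qquad[\chi]=|\chi_t|+|\nabla\chi|+|D^2\chi| .
\end{equation}
Indeed, $m-p+d$ equals $-1$ if $p>2$ and $0$ if $p<2$.

We will use that $\LL\Phi\ge0$ at a maximum point of $\Phi$ off the parabolic boundary. For $p<2$ the supremum need not be attained. However, for fixed $\e$ all derivatives of $h^\e$ are bounded. Maximizing $\Phi-\delta\sqrt{1+|x|^2}$ with $\delta$ small then gives points at which $\sup\Phi-\Phi$ and $(\LL\Phi)_-$ are as small as we like. These serve as maximum points below.

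\medskip\noindent{\bf Proof of (a).} Let $0\le\zeta\le1$ be smooth, equal to $1$ in $D_2$ and to $0$ near the parabolic boundary of $D_{5/2}$. Consider $\Phi=\zeta^2w+\Lambda V^m$, and suppose that $\zeta^2w\ge R\ge1$ at a maximum point. There $1\le w\le CE$ and $\zeta^{-1}\le w/R$. We have
$$
\LL\Phi=w\LL\zeta^2-2A\nabla\zeta^2\cdot\nabla w+\Lambda\LL V^m .
$$
By \eqref{bad}, the first term is at most $CV^{m-p}E^2$. The second term is absent if $p<2$. If $p>2$, we use $\nabla\Phi=0$, that is, $\zeta^2\nabla w=-w\nabla\zeta^2-\Lambda\nabla V^m$, to bound it by
$$
CV^{p-2}w+C\Lambda\zeta^{-1}V^{m-1}E\le C(1+\Lambda/R)V^{m-p}E^2 .
$$
With \eqref{good} we get $\LL\Phi\le(C+C\Lambda/R-c\Lambda)V^{m-p}E^2$. Choosing first $\Lambda$ and then $R$ large gives $\LL\Phi\le-V^{m-p}E^2\le-c$, a contradiction. Hence $\Phi\le R+C\Lambda$. The same holds for $-h^\e$, so $|w|\le C$ in $D_2$ uniformly in $\e$. This proves (a).

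\medskip\noindent{\bf Proof of (b).} Fix a smooth $\chi\ge0$ in $D_2$ that vanishes in $D_1$ and tends to $\infty$ at the parabolic boundary of $D_2$. Let
$$
\Phi=w+\kappa(V^m-\chi).
$$
For small $\e$ we have $\sup_{D_1}w>M-\kappa$, since otherwise $h_t\le M-\kappa$ a.e.\ in $D_1$. So there is $z_\e\in D_2$ with $\Phi(z_\e)\ge M-\kappa$ and $\LL\Phi(z_\e)\ge-\kappa$. The first inequality gives, with $C_1=C_1(n,p,K)$,
\begin{equation}\label{near}
w(z_\e)\ge M-C_1\kappa+\kappa\chi(z_\e).
\end{equation}
If $\kappa\le M/(2C_1)$, it follows that $E(z_\e)\ge cM$. The second inequality, with \eqref{good} and \eqref{bad}, gives at $z_\e$
$$
cE^2\le V^{p-m}+C[\chi]V^d(1+E).
$$
Hence $V^d\ge c/(1+[\chi])$ at $z_\e$. So for each $\lambda>0$ there is $c(\lambda)>0$, independent of $\kappa$ and $\e$, such that for all small $\e$
\begin{equation}\label{nondeg}
\chi(z_\e)\le\lambda\quad\Longrightarrow\quad|\nabla h(z_\e)|\ge c(\lambda).
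\end{equation}

We use \eqref{nondeg} twice. First, \eqref{near} and the bound $|w|\le C$ give $\chi(z_\e)\le C/\kappa$. So $|\nabla h(z_\e)|$ stays away from zero as $\e\to0$, and \eqref{conv} gives $|w(z_\e)-h_t(z_\e)|\le\kappa$ for small $\e$. Since $h_t(z_\e)\le M$, \eqref{near} now improves to $\chi(z_\e)\le C_1+1$. A second use of \eqref{nondeg} gives $|\nabla h(z_\e)|\ge c(C_1+1)$, while $h_t(z_\e)\ge M-(C_1+1)\kappa$.
\end{proof}

Next we prove a first Liouville theorem. Studying the extreme value of the time derivative in a blow-up limit is a familiar device for $p=2$; see for instance \cite{CPS}.

\begin{prop}\label{prop:liou}
Let $H\ge0$ be $p$-caloric in $\R^n\times(-\infty,0]$, with $|H_t|\le M_0$ and
$$
H\le M_0(|x|^q+|t|)\ \text{ if }p>2,\qquad H\le M_0|t|\ \text{ if }p<2 .
$$
Then $H\equiv0$.
\end{prop}

\begin{proof}
Let $\pm$ stand for $+$ if $p>2$ and for $-$ if $p<2$. Suppose that $M=\esssup(\pm H_t)>0$. The functions $H_k(x,t)=k^{-q}H(kx,k^qt)$ satisfy the same hypotheses as $H$, and $\esssup_{D_1}(\pm\partial_tH_k)\to M$. Lemma \ref{lem:bern}(b), applied to $\pm H_k$, gives points $z_k\in D_2$ with
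$$
|\nabla H_k(z_k)|\ge c_0,\qquad\pm\partial_tH_k(z_k)\to M .
$$
If $p<2$, we translate in $x$ so that the $z_k$ are bounded. By Proposition \ref{prop:reg}, a subsequence of $H_k$ converges to a function $G$ that satisfies the hypotheses of the proposition and $\pm G_t\le M$. At a limit point $(x_0,t_0)$ of $z_k$ we have $\nabla G\ne0$ and $\pm G_t=M$.

Let $U$ be the component of $\{\nabla G(\cdot,t_0)\ne0\}$ that contains $x_0$. We claim that
\begin{equation}\label{rigid}
\pm G_t=M\quad\text{in }U\times(-\infty,t_0].
\end{equation}
Let $U'\Subset U$ be open and connected, with $x_0\in U'$. Let $(t_1,t_0]$ be the largest interval such that $\nabla G\ne0$ on $\overline{U'}\times(t_1,t_0]$. On this set $G_t$ is a smooth solution of the linearized equation, which is locally uniformly parabolic. By the strong maximum principle, $\pm G_t=M$ there. So $\nabla G$ does not depend on $t$ in $\overline{U'}\times(t_1,t_0]$. If $t_1$ were finite, $\nabla G(\cdot,t_1)$ would have no zero in $\overline{U'}$ and the interval could be enlarged. This proves \eqref{rigid}.

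\medskip\noindent{\bf Case 1: $p>2$.} By \eqref{rigid}, $G(x_0,t)\to-\infty$ as $t\to-\infty$, which contradicts $G\ge0$. Hence $H_t\le0$. Then $H(\cdot,0)$ is a non-negative $p$-superharmonic function that vanishes at the origin, so $H(\cdot,0)\equiv0$. Proposition \ref{prop:harn}, applied to each $H_k$, gives $H\equiv0$.

\medskip\noindent{\bf Case 2: $p<2$.} The field $X=|\nabla G|^{p-2}\nabla G(\cdot,t_0)$ is bounded and continuous, and it vanishes on $\partial U$. Since $|\div X|\le M_0$, it belongs to $W^{1,2}_{\rm loc}$ by Proposition \ref{prop:ell}. Truncating its components shows that $X\mathbf 1_U\in W^{1,2}_{\rm loc}(\R^n)$, with gradient $(DX)\mathbf 1_U$. So $\div(X\mathbf 1_U)=-M\mathbf 1_U$ by \eqref{rigid}. Testing with $e^{-\delta|x|}$ gives
$$
M\int_Ue^{-\delta|x|}\,dx\le\delta\,\|X\|_{L^\infty}\int_Ue^{-\delta|x|}\,dx,
$$
which is false for small $\delta$. Hence $H_t\ge0$. As $H\ge0$ and $H(\cdot,0)=0$, we get $H\equiv0$.
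\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
\noindent{\bf Case 1: $p>2$.} Replacing $h$ by $K^{-1}h(x,K^{2-p}t)$ if $K>1$, we may assume that $h$ belongs to the class
\begin{equation}\label{class}
\F=\{h\ \text{$p$-caloric in }Q_1:\ 0\le h\le1,\ h(0,0)=0\}.
\end{equation}
By Lemma \ref{lem:bern}(a) and scaling, $|h_t|\le C$ in a fixed cylinder $Q_c$. Thus $|\lap_ph(\cdot,0)|\le C$ in $B_c$, and Proposition \ref{prop:ell} gives $h(x,0)\le C|x|^q$. Hence $h\le C(|x|^q+|t|)$ in $Q_{c}$. Consequently, for any $h_k\in\F$ and $r_k\to0$, a subsequence of $r_k^{-q}h_k(r_kx,r_k^qt)$ converges locally uniformly to a function as in Proposition \ref{prop:liou}, that is, to zero. So
$$
\sup_{h\in\F}\ \sup_{Q_r}h=o(r^q)\quad\text{as }r\to0 .
$$
By Proposition \ref{prop:harn} we can therefore fix $\rho\in(0,1/2)$ such that every $h\in\F$ satisfies $h\le\rho^q/2$ in $B_\rho\times(-2^{p-2}\rho^q,0]$. This means that
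$$
2\rho^{-q}\,h(\rho x,2^{p-2}\rho^qt)\in\F .
$$
Iterating, we find $h(\cdot,0)\le(\rho^q/2)^k$ in $B_{\rho^k}$. So $h(x,0)\le C|x|^{q+\sigma}$, where $\rho^\sigma=1/2$. One more use of Proposition \ref{prop:harn} completes this case.

\medskip\noindent{\bf Case 2: $p<2$.} We first recall why $h(\cdot,0)\equiv0$. Suppose $h(x_0,0)>0$. Then $h$ has a positive lower bound on some $\overline{B_r(x_0)}\times[-\delta,0]$. Let $r<R<1-|x_0|$, and take $k$ so large that $\lap_p|x|^{-k}>0$ for $x\ne0$. Since $p-1<1$, the function
$$
\kappa\,(t+\delta)^{\frac1{2-p}}\big(|x-x_0|^{-k}-R^{-k}\big)
$$
is a subsolution in $\{r<|x-x_0|<R\}\times(-\delta,0]$ when $\kappa>0$ is small. For small $\kappa$ it also lies below $h$ on the parabolic boundary. So $h(\cdot,0)>0$ in $B_R(x_0)$. The set $\{h(\cdot,0)>0\}$ is thus open and closed in $B_1$. It does not contain the origin, so it is empty.

Now consider the $p$-caloric functions $H$ in $\R^n\times(-1,0]$ with $0\le H\le1$ and $H(\cdot,0)=0$. By Lemma \ref{lem:bern}(a) and scaling, $|H_t|\le C$, and hence $H\le C|t|$, in a fixed slab $\R^n\times(-c,0]$. Blowing up as in Case 1 and using Proposition \ref{prop:liou}, we get $H(0,t)=o(|t|)$ as $t\to0$, uniformly in this class. Fix $\tau\in(0,1)$ so small that
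$$
2^{2-p}\tau^{p-1}<1\qquad\text{and}\qquad H(0,\cdot)\le\tau/4\ \text{ on }[-\tau,0]
$$
for all such $H$. By compactness there is $R_0=R_0(n,p)$ such that $H(0,\cdot)\le\tau/2$ on $[-\tau,0]$ whenever $H$ has the same properties in $B_{R_0}\times(-1,0]$ only. After scaling, this says the following about $h$. If $h\le\lambda$ in $B_\varrho(x)\times(-T,0]\subset Q_1$, where $\varrho=R_0(T\lambda^{p-2})^{1/p}$, then $h(x,\cdot)\le\lambda\tau/2$ on $[-\tau T,0]$.

Let $\lambda_k=K(\tau/2)^k$, $T_k=T_0\tau^k$ and $\varrho_k=R_0(T_k\lambda_k^{p-2})^{1/p}$. By the choice of $\tau$, the $\varrho_k$ decrease geometrically. Choose $T_0=T_0(n,p,K)<1$ so that $\sum\varrho_k\le1/2$. By induction,
$$
h\le\lambda_k\quad\text{in }B_{1-\varrho_0-\dots-\varrho_{k-1}}\times(-T_k,0].
$$
Hence $h\le C|t|^{1+\sigma'}$ in $B_{1/2}\times(-1,0]$, where $\tau^{\sigma'}=1/2$. The theorem follows with $\sigma=q\sigma'$.
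\end{proof}

We obtain the Liouville theorem conjectured in \cite[Remark 8]{ALS}. The condition $H_t\ge0$ imposed there is not needed.

\begin{cor}
Let $p\in(1,\infty)$, and let $H\ge0$ be $p$-caloric in $\R^n\times(-\infty,0]$. If $H(0,0)=0$ and $\sup_{Q_R}H\le KR^q$ for all large $R$, then $H\equiv0$.
\end{cor}

\begin{proof}
Theorem \ref{thm:van}, applied to $R^{-q}H(Rx,R^qt)$, gives $\sup_{Q_r}H\le Cr^{q+\sigma}R^{-\sigma}$ for $r\le R$. Let $R\to\infty$.
\end{proof}

\section{The homogeneous case}

In this section $f\equiv0$. In the elliptic problem the growth is then of order $1+\beta$ for every $\beta\le1$ \cite{ALS}. For $p\le2$, Theorem \ref{thm:main} gives the same order in the parabolic problem. For $p>2$, let $\gamma_*=\gamma_*(n,p)$ be the supremum of the exponents $\gamma$ such that $h(x,0)\le C|x|^\gamma$ for some $C$ and all $h$ in the class \eqref{class}. Theorem \ref{thm:van} and the travelling wave $c_p(x_1+t)_+^{(p-1)/(p-2)}$ show that
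$$
\frac p{p-1}<\gamma_*\le\frac{p-1}{p-2}.
$$

\begin{thm}\label{thm:hom}
In Theorem \ref{thm:main}, assume that $p>2$, $f\equiv0$, and that $\phi$ does not depend on $t$. If $1+\beta<\gamma_*$, then
$$
|u(x,s)-\ell(x)|\le C(n,p,\beta,N,K)\,|x-y|^{1+\beta}\qquad\text{for }x\in B_1 .
$$
If $1+\beta>\gamma_*$, no such estimate holds, even for $\phi\equiv0$.
\end{thm}

In particular, the quadratic growth of the elliptic problem fails in the parabolic problem when $p>3$.

\begin{proof}
Every $h\in\F$ solves the obstacle problem with $\phi=f=0$, which gives the second statement. For the first, we follow the division into small and large slopes used in \cite{ALS}. Let $\gamma=1+\beta<\gamma'<\gamma_*$ and $b=p-(p-2)\gamma$, so that $b>1$. By Proposition \ref{prop:harn}, every $h\in\F$ satisfies $h\le C|x|^{\gamma'}$ in $B_{1/2}\times(-c,0]$. So we can fix $\rho<1/2$ such that $h\le\rho^\gamma/2$ in $\overline{B_\rho}\times[-\rho^b,0]$ for all $h\in\F$.

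Suppose that $u\le1$ and $|\phi|\le\delta$ in $\overline{Q_1}$, and that $u(0,0)=0$. The $p$-caloric function $h$ with the boundary values of $u$ satisfies $-\delta\le h\le u\le h+2\delta$. As $\delta\to0$, such functions $h$ subconverge to elements of $\F$. So there is $\delta=\delta(n,p,\beta)>0$ for which these assumptions imply
\begin{equation}\label{homstep}
\rho^{-\gamma}u(\rho x,\rho^bt)\le1\quad\text{in }\overline{Q_1}.
\end{equation}

Now replace $u$ by $\lambda\big(u(y+x/2,\,s+2^{-p}\lambda^{p-2}t)-u(y,s)\big)$ with $\lambda$ small. We may then assume $(y,s)=(0,0)$, $u(0,0)=0$, $u\le1$ in $\overline{Q_1}$ and $\|\phi\|_{C^{1,\beta}}\le\delta/2$. The functions $u_k=\rho^{-k\gamma}u(\rho^kx,\rho^{kb}t)$ solve homogeneous problems with obstacles $\phi_k$ satisfying
$$
\phi_k(0)=0,\qquad\nabla\phi_k(0)=a_k=\rho^{-k\beta}a,\qquad[\nabla\phi_k]_{C^\beta}\le\delta/2 .
$$
Let $k_0\le\infty$ be the first index with $|a_{k_0}|>\delta/2$. By \eqref{homstep} and induction, $u_k\le1$ in $Q_1$ for $k\le k_0$. Also $|a_k|\le\rho^{-\beta}\delta/2$ for these $k$. This proves the estimate for $|x|\ge\rho^{k_0}$, and for all $x$ if $k_0=\infty$. If $k_0$ is finite, Theorem \ref{thm:main} applied to $u_{k_0}$ gives
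$$
|u_{k_0}(x,0)-a_{k_0}\cdot x|\le C\big(|x|^{1+\beta}+\delta^{2-p}|x|^2\big)\le C|x|^{1+\beta},
$$
which covers $|x|<\rho^{k_0}$.
\end{proof}

For $p\ge2$, the hypothesis on $u_t$ in \cite[Theorem 5]{ALS} is in fact always satisfied locally.

\begin{thm}\label{thm:lip}
In Theorem \ref{thm:main}, assume that $p\ge2$, $\beta=1$ and $f\equiv0$. Then
$$
|u_t|+|\lap_pu|\le C(n,p,N,K)\qquad\text{in }Q_{1/2}.
$$
Consequently $u(\cdot,t)\in C^{1,\frac1{p-1}}_{\rm loc}(B_{1/2})$ for $-2^{-q}<t\le0$, whenever $p>2$ and the $C^{p'}$-conjecture holds for $n$ and $p$; for example when $n=2$.
\end{thm}

\begin{proof}
To bound $u_t$ it suffices, as $u$ is continuous, to show that
\begin{equation}\label{dini}
\limsup_{t\uparrow s}\frac{|u(y,t)-u(y,s)|}{s-t}\le C\qquad\text{for all }(y,s)\in Q_{1/2}.
\end{equation}
At contact points this is \eqref{main}, since $\nu=1$. Let $u(y,s)>\phi(y,s)$, let $\ell$ be the tangent plane of $\phi(\cdot,s)$ at $y$, and let $a$ be its gradient. Fix $M\ge1+N$, depending only on the data, such that $\theta=\theta_M$ satisfies $M\theta(\varrho)\ge2N\varrho^2$ for $\varrho\le1$ and $M\min(\theta(\frac14),\frac14)\ge K+3N$. Note that $\theta(\varrho)\le\varrho^q$.

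Let $r\le1/8$ be the largest radius such that $P=B_r(y)\times(s-\theta(r),s]$ contains no contact point. We claim that
\begin{equation}\label{P}
|u-\ell|\le C\theta(r)\quad\text{in }P .
\end{equation}
This is trivial if $r=1/8$. Otherwise $\overline P$ contains a contact point $(y',s')$, and
$$
|\phi-\ell|\le N\big(|x-y|^2+|t-s|\big)\le2M\theta(r)+M\big(\theta(|x-y'|)+|t-s'|\big)
$$
for $|x-y'|\le1/4$. Theorem \ref{thm:inv}, centred at $(y',s')$ with $R=S=1/4$ and $\omega=2M\theta(r)$, then gives \eqref{P}.

Subtract $\ell(y)$ and rescale $P$ to $Q_1$ as in \eqref{scale}. We get a $p$-caloric function $\tilde a\cdot x+\tilde Mw$, with $|\tilde a|^{p-1}+\tilde M=1$, $|w|\le C$, and $u_t=Mw_t$ at corresponding points. If $\tilde M$ is small, Proposition \ref{prop:reg}(c) bounds $w_t$ near the origin. Otherwise Lemma \ref{lem:bern}(a) does, or the interior estimate for the heat equation if $p=2$. This proves \eqref{dini}.

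For a.e.\ $t$, the function $v=u(\cdot,t)$ now satisfies $\lap_pv\le C$ in $B_{1/2}$, and $|\lap_pv-\lap_p\phi|\le C$ in $\{v>\phi\}$, because $\lap_p\phi$ is bounded for $p\ge2$. We conclude by the usual Lewy--Stampacchia argument. Test the second relation with $\eta\min((v-\phi)/\e,1)$, where $\eta\ge0$ is a test function, discard the term that has a sign by monotonicity, and let $\e\to0$. Since $\nabla v=\nabla\phi$ a.e.\ on $\{v=\phi\}$, this gives $\lap_pv\ge-C$. By continuity in $t$, the bound $|\lap_pv|\le C$ holds for every $t$. The $C^{p'}$-conjecture is the assertion that such functions are locally $C^{1,1/(p-1)}$.
\end{proof}

\begin{rem}
We have not determined $\gamma_*$, nor treated the case $1+\beta=\gamma_*$. The radial focusing solutions of Gil and V\'azquez \cite{GV} give a further upper bound for $\gamma_*$, and we do not know whether they are extremal. We also do not know whether Theorem \ref{thm:lip} has an analogue for $p<2$, and we do not claim that the time exponent $\nu$ is optimal when $\nu<1$.
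\end{rem}

\section{Application to the zero obstacle}

For the zero obstacle the growth is of order $q$ for every $p$. Porosity then follows by the standard argument, as in \cite{KKPS,ALS}.

\begin{cor}\label{cor:zero}
Let $p\in(1,\infty)$, and let $u$ be a solution in $Q_1$ with $\phi\equiv0$, $|f|\le L$ and $u\le K$. If $(y,s)\in Q_{1/2}$ and $u(y,s)=0$, then
$$
u(x,t)\le C(n,p,L,K)\big(|x-y|^q+|t-s|\big)\qquad\text{in }Q_1 .
$$
If in addition $f\ge f_0>0$, then $\Gamma$ is locally porous in the interior of $Q_{1/2}$ for the metric $|x|+|t|^{1/q}$. In particular it has Lebesgue measure zero there.
\end{cor}

\begin{proof}
The estimate is Theorem \ref{thm:inv} with $\ell=0$, $\omega=0$, $R=S=1/4$ and $M$ large.

Choose $c>0$ with $n(cq)^{p-1}+c\le f_0$. For any $z_0=(x_0,t_0)$, the function $v=c(|x-x_0|^q+t_0-t)$ satisfies $\lap_pv-v_t\le f$ and $v(z_0)=0$. It is non-negative in $z_0+Q_r$ and at least $cr^q$ on the parabolic boundary. By Proposition \ref{prop:comp}, $\sup_{z_0+Q_r}u\ge cr^q$ whenever $u(z_0)>0$, and by continuity whenever $z_0\in\Gamma$. So for $z_0\in\Gamma$ in the interior of $Q_{1/2}$ and $r$ small, there is $z_1\in z_0+\overline{Q_r}$ with $u(z_1)\ge cr^q$. By the growth estimate, the distance from $z_1$ to $\Gamma$ is at least $c'r$. This is porosity, and it shows that $\Gamma$ has no density points there.
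\end{proof}

\section{Appendix}

Here we collect the standard results used above. Put
$$
F_\e(\xi)=(\e^2+|\xi|^2)^{\frac{p-2}2}\xi,\qquad0\le\e<1,
$$
and consider the equation
\begin{equation}\label{reg}
h_t=\div F_\e(\nabla h).
\end{equation}

\begin{prop}\label{prop:comp}
Let $u$ solve the obstacle problem in a bounded cylinder, let $\nabla v\in L^p_{\rm loc}$, and let $u$ and $v$ be continuous up to the boundary. If $\lap_pv-v_t\ge f$ and $v\le u$ on the parabolic boundary, then $v\le u$. If $\lap_pv-v_t\le f$, $v\ge\phi$, and $v\ge u$ on the parabolic boundary, then $v\ge u$.
\end{prop}

This is the usual comparison principle. For the second part one tests with $(u-v-\e)_+$, which is supported in $\{u>\phi\}$.

The next two propositions are contained in \cite{IJS}: see Theorem 1.1 there, the uniform estimates in Sections 2--4, and the approximation in Section 5. Parts (b) and (c) below follow from (a) by the Schauder estimates \cite{LSU}.

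\begin{prop}\label{prop:dir}
For continuous data on the parabolic boundary of $B_R\times(t_1,t_2]$, equation \eqref{reg} has a unique solution $h^\e$ that is continuous up to the boundary. It is smooth in the cylinder if $\e>0$, and $h^\e\to h^0$ uniformly as $\e\to0$.
\end{prop}

\begin{prop}\label{prop:reg}
Let $h$ solve \eqref{reg} in $Q_1$, with $|h|\le K$.

{\rm(a)} $h$ and $\nabla h$ are bounded and H\"older continuous in $Q_{3/4}$, with exponent and norms depending only on $n$, $p$ and $K$. In particular, bounded families of $p$-caloric functions are locally compact, together with their gradients.

{\rm(b)} Near a point of $Q_{1/2}$ where $\e+|\nabla h|\ge c>0$, the function $h$ is smooth. The size of the neighbourhood and the bounds on each derivative depend only on $n$, $p$, $K$ and $c$.

{\rm(c)} Let $\e=0$ and $h=a\cdot x+Mw$, where $|a|^{p-1}+M=1$ and $|w|\le K'$. If $M>0$ is small in terms of $n$, $p$ and $K'$, then $w$, $w_t$ and $D^2w$ are bounded in a H\"older norm in $Q_{1/2}$, in terms of the same quantities.
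\end{prop}

For (c), interpolation shows that $\nabla h-a\to0$ uniformly in $Q_{3/4}$ as $M\to0$. So $w$ solves the uniformly parabolic equation $w_t=DF_0(\nabla h):D^2w$, whose coefficients are uniformly H\"older continuous and tend to constants as $M\to0$.

For $p<2$ we also need an approximation in the whole space. The proof uses a weighted energy estimate, in the spirit of \cite{DH}.

\begin{prop}\label{prop:cauchy}
Let $p<2$, and let $h$ be bounded and $p$-caloric in $\R^n\times(-4,0]$. For $\e>0$ there are smooth solutions $h^\e$ of \eqref{reg} in $\R^n\times(-3,0]$, with $|h^\e|\le\sup|h|$, that converge uniformly to $h$ as $\e\to0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:reg}, $\nabla h$ is bounded for $t\ge-3$. Let $h^\e$ be the classical solution of the Cauchy problem with data $h(\cdot,-3)$; see \cite[Chapter V]{LSU}. By the maximum principle, $h^\e$ and $\nabla h^\e$ obey the same bounds as the data.

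Let $z=h^\e-h$ and $Y=F_0(\nabla h^\e)-F_0(\nabla h)$. Since $p<2$, we have $|Y|^q\le CY\cdot\nabla z$ and $|F_\e-F_0|\le C\e^{p-1}$. Fix $j\ge2$ with $pj>n(2-p)$, and test the difference of the equations with $|z|^{j-2}z\,\eta$, where $\eta=e^{-\delta|x-x_0|}$ and $0<\delta<1$. Two applications of Young's inequality give
\begin{align*}
\frac d{dt}\int|z|^j\eta&\le-c\int|z|^{j-2}|Y|^q\eta+C\delta\int|z|^{j-1}|Y|\eta+C\e^{p-1}\delta^{-n}\\
&\le C\delta^p\int|z|^{j-2+p}\eta+C\e^{p-1}\delta^{-n}\\
&\le\int|z|^j\eta+C\delta^{\frac{pj}{2-p}-n}+C\e^{p-1}\delta^{-n}.
\end{align*}
Apply Gronwall's inequality, and let $\e\to0$ and then $\delta\to0$. We get $\int_{B_1(x_0)}|z|^j\to0$, uniformly in $x_0$ and $t$. Since $\nabla z$ is bounded, $z\to0$ uniformly.
\end{proof}

The elliptic facts we use are the Harnack inequality of \cite{Ser} and the second-order estimate of \cite{CM}.

\begin{prop}\label{prop:ell}
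Let $v\in W^{1,p}_{\rm loc}(B_{2R})$ and $|\lap_pv|\le M$. Then $|\nabla v|^{p-2}\nabla v\in W^{1,2}_{\rm loc}(B_{2R})$. If $v\ge0$, then
$$
\sup_{B_R}v\le C(n,p)\Big(\inf_{B_R}v+M^{\frac1{p-1}}R^q\Big).
$$
\end{prop}

Finally, we need a consequence of DiBenedetto's intrinsic Harnack inequality.

\begin{prop}\label{prop:harn}
Let $p>2$, and let $h$ be $p$-caloric in $Q_1$ with $0\le h\le K$. There are $C=C(n,p)$ and $c=c(n,p,K)>0$ such that $h(x,t)\le Ch(x,0)$ in $B_{1/2}\times(-c,0]$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:dir}, $h$ extends from $B_{3/4}\times(-3/4,0]$ to a non-negative $p$-caloric function in $B_{3/4}\times(-3/4,1)$. Let $h(x,t)>0$. By \cite[Chapter VI, Theorem 2.1]{DiB} there are $C$ and $C'$, depending on $n$ and $p$, such that
$$
h(x,t)\le C\inf_{B_r(x)}h(\cdot,t+\vartheta),\qquad\vartheta=C'r^ph(x,t)^{2-p},
$$
provided that $B_{4r}(x)\times(t-4\vartheta,t+4\vartheta)$ lies in the domain. Choose $r$ so that $\vartheta=|t|$. Then $r^p\le K^{p-2}|t|/C'$, so the proviso holds if $c$ is small.
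\end{proof}

\end{document}
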